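\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Rs}{\mathbb{R}}
\newcommand{\Zs}{\mathbb{Z}}
\newcommand{\Ns}{\mathbb{N}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{A Short Proof of Functional Large Deviations for Cox Processes and $Cox/G/\infty$ Queues}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}

Dean, Ganesh and Crane proved large deviation principles for Cox processes and for the occupancy measure of a stationary
infinite-server queue with Cox arrivals. We give short proofs of both. The first uses one change of measure and holds on every
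Polish space, so the original assumption of $\sigma$-compactness is unnecessary. The second follows from the first by
discarding customers who arrived long ago. The same argument covers the queue length at a fixed time and the departure
process under a mild condition on atoms, and an example shows that this condition cannot simply be dropped.

\section{Introduction} \label{sec:intro}

Protein counts in a cell fluctuate for two reasons: proteins are made and destroyed at random, and so are the RNA molecules
that make them. Markov models of this mechanism are surveyed in \cite{paulsson}. To allow general molecular lifetimes, Dean,
Ganesh and Crane \cite{dgc} treat each species as an infinite-server queue, whose occupancy sets the arrival rate of the
next species. Each queue then has Cox arrivals. Their main result says that a large deviation principle (LDP) for the arrival
intensity passes to the occupancy, and hence along the whole chain.

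It is convenient to record a customer as a point $(s,x)\in\Rs\times\Rs_+$, where $s$ is its arrival time and $x$ its service
time. The customers present at time $t$ are the points in
\[
A_t=\{(s,x): s\le t<s+x\}.
\]
The problem therefore has two parts: an LDP for a Cox process viewed as a random measure, and its transfer to the queue.

In \cite{dgc}, the first part rests on two applications of Chaganty's theorem on mixtures \cite{chaganty}, a version of Sanov's
theorem with varying laws \cite{baxter}, and a construction of compact sets of measures that needs $\sigma$-compactness. The
second part works on the unbounded wedge $\bigcup_{a\le t\le b}A_t$. It uses an auxiliary topology, a projective limit, and
a further tightness argument to return to the weak topology.

We use none of these. For the first part, we observe that an exponential tilt of the Cox process leaves the law of its directing
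measure unchanged, and that its density is a continuous function of the two measures. Both large deviation bounds can be read
off from this. Tightness reduces to a bound on total mass once the state space is placed inside a compact one. For the second
part, we keep the customers arriving in a bounded time interval, for whom the queueing map is continuous, and remove the
truncation only after applying that map. A single moment bound controls the error, gives exponential tightness, and supplies
the moment condition for the next queue.

Section~\ref{sec:model} states the results. Sections~\ref{sec:cox} and~\ref{sec:queue} prove them. References to statements in
\cite{dgc} are to its arXiv version.

\section{Model and Results} \label{sec:model}

For a Polish space $E$, let $\M(E)$ be the space of finite non-negative Borel measures on $E$ with the weak topology. This is
the topology generated by the maps $\mu\mapsto\mu(f)=\int f\,d\mu$, for $f$ in the space $C_b(E)$ of bounded continuous
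functions. A point process $\Phi$ is a Cox process with directing measure $\Lambda$ if, given $\Lambda$, it is Poisson with
intensity $\Lambda$. All LDPs are at speed $n$. Put $\ell(r)=r\log r-r+1$, with $\ell(0)=1$, and
\[
h(\mu|\lambda)=\begin{cases}\int \ell(d\mu/d\lambda)\,d\lambda, & \mu\ll\lambda,\\ +\infty, & \text{otherwise.}\end{cases}
\]

\begin{thm} \label{thm:cox}
Let $E$ be Polish and let $\Phi_n$ be Cox processes on $E$ with finite directing measures $\Lambda_n$. If $\Lambda_n/n$
satisfies an LDP in $\M(E)$ with good rate function $I_1$, then $\Phi_n/n$ satisfies an LDP in $\M(E)$ with good rate function
\[
I_2(\mu)=\inf_{\lambda\in\M(E)}\{I_1(\lambda)+h(\mu|\lambda)\}.
\]
\end{thm}

For $\sigma$-compact $E$ this is \cite[Theorem 2.1]{dgc}, whose authors ask whether that restriction is needed. The rate
functions agree. Indeed, $h(0|\lambda)=\lambda(E)$, while $h(\mu|0)=\infty$ for $\mu\neq0$, and for measures with masses
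$m=\mu(E)>0$ and $l=\lambda(E)>0$,
\[
h(\mu|\lambda)=\Bigl(m\log\frac ml-m+l\Bigr)+m\,H\Bigl(\frac{\mu}{m}\Bigm|\frac{\lambda}{l}\Bigr),
\]
where $H$ is relative entropy.

The closest earlier result is due to Schreiber \cite{schreiber}. As described in \cite{dgc}, it concerns the vague topology and
requires a lower bound on the directing measures. Poisson random measures are treated in \cite{florens,leonard}, and general
mixtures in \cite{biggins,chaganty}. The devices in our proof are classical. Tilting goes back to Cram\'er, and
compactification has been used before to avoid tightness estimates, for instance by Hardy \cite{hardy} for Coulomb gases.

We turn to the queue. In the $n$th system, arrivals form a Cox process on $\Rs$ with directing measure $\Lambda_n$, and service
times are iid with law $F$, independent of the arrivals. The hypotheses are those of \cite{dgc}.

\medskip
\noindent\textbf{Assumptions}
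\begin{enumerate}
\item[A1] The law of each $\Lambda_n$ is translation invariant, and $\E\Lambda_n([a,b])=n\bar\lambda(b-a)$ for a finite constant
$\bar\lambda$.
\item[A2] For every compact interval $[a,b]$, the restrictions $(\Lambda_n/n)|_{[a,b]}$ satisfy an LDP in $\M([a,b])$ with a
good rate function $I_{[a,b]}$.
\item[A3] There are $\theta_0,C>0$ such that $\E e^{\theta_0\Lambda_n([0,1])}\le e^{Cn}$ for all $n$.
\item[A4] $F$ has finite mean $m_F$.
\end{enumerate}
In \cite{dgc}, [A3] asks that $n^{-1}\log\E e^{\theta\Lambda_n([0,1])}$ be uniformly bounded for $\theta$ near $0$. This is
equivalent, because $|\log\E e^{\theta Y}|\le\log\E e^{\theta_0Y}$ for $Y\ge0$ and $|\theta|\le\theta_0$.

The customers form a Cox process $\hat\Phi_n$ on $\Rs\times\Rs_+$ with directing measure $\Lambda_n\otimes F$. The queue length
is $Q_n(t)=\hat\Phi_n(A_t)$, and the occupancy measure is $L_n(dt)=Q_n(t)\,dt$. Given $[a,b]$ and a measure $\mu$ on
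$\Rs\times\Rs_+$, write $L\mu$ for the measure on $[a,b]$ with density $t\mapsto\mu(A_t)$. We metrise $\M([a,b])$ by
\[
d(\nu,\nu')=\sup\{\nu(g)-\nu'(g): |g|\le1,\ g \text{ is $1$-Lipschitz}\}.
\]

\begin{thm} \label{thm:queue}
Under {\rm[A1]--[A4]}, the sequence $L_n$ satisfies {\rm[A1]--[A3]}, with mean rate $\bar\lambda m_F$. In particular, for
$a<b$, the measures $(L_n/n)|_{[a,b]}$ satisfy an LDP in $\M([a,b])$ with the good rate function
\begin{equation}\label{eq:J}
J_{[a,b]}(\nu)=\sup_{\delta>0}\,\liminf_{k\to\infty}\,
\inf\bigl\{I_{[a-k,b]}(\lambda)+h(\mu|\lambda\otimes F): d(L\mu,\nu)<\delta\bigr\},
\end{equation}
where $\lambda$ ranges over $\M([a-k,b])$ and $\mu$ over $\M([a-k,b]\times\Rs_+)$.
\end{thm}

This is the functional LDP of \cite[Theorem 2.2]{dgc}. Both proofs describe its rate function through a limit over truncations,
which we take after the contraction rather than before it. Since the conclusion reproduces the hypotheses, the theorem can be
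iterated along a chain of queues.

Two further assertions are made in \cite{dgc}. The last sentence of Theorem~2.2 there claims an LDP for $Q_n(0)/n$, although
the discussion following it leaves that question open. Theorem~2.3 there claims [A1]--[A3] for the departure process $\Psi_n$,
the image of $\hat\Phi_n$ under $(s,x)\mapsto s+x$. Neither assertion follows from [A1]--[A4] alone. Both hold if we add the
following condition.
\begin{enumerate}
\item[A5] Either $F$ has no atoms, or every $I_{[a,b]}$ is infinite at all measures that have an atom.
\end{enumerate}

\begin{thm} \label{thm:extra}
\begin{enumerate}
\item[(a)] Under {\rm[A1]--[A5]}, $Q_n(0)/n$ satisfies an LDP with a good rate function, and $\Psi_n$ satisfies
{\rm[A1]--[A3]}.
\item[(b)] There are $\Lambda_n$ and $F$ satisfying {\rm[A1]--[A4]} for which neither $Q_n(0)/n$ nor $(\Psi_n/n)|_{[0,1]}$
satisfies an LDP.
\end{enumerate}
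\end{thm}

Condition [A5] holds for homogeneous Poisson arrivals. We shall see that it also holds for any queue directed by the occupancy
measure of an earlier one. It therefore costs nothing in the RNA--protein model with a constant transcription rate.

Among earlier results on infinite-server queues, Glynn \cite{glynn} obtained large deviations for the queue length under renewal
arrivals. Jansen, Mandjes, De Turck and Wittevrongel \cite{jansen} treated the queue length at a fixed time in a random
environment. Their main theorem assumes an LDP for the random Poisson parameter and is a scalar counterpart of
Theorem~\ref{thm:cox}. Blanchet, Chen and Lam \cite{bcl} proved a sample path LDP for renewal arrivals and a continuous service
law. They too approximate the queue by discarding customers, in their case those with long service times. Our moment bound,
Lemma~\ref{lem:moment}, uses the idea from \cite{dgc} of applying Jensen's inequality over unit time intervals.

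Theorem~\ref{thm:cox} is proved in Section~\ref{sec:cox}, and Theorems~\ref{thm:queue} and~\ref{thm:extra} in
Section~\ref{sec:queue}.

\section{Proof of the Cox Process LDP} \label{sec:cox}

We first list the three textbook facts about large deviations that the paper uses. A \emph{weak} LDP is one whose upper bound is
required only for compact sets.

\begin{thm}[{\cite[Lemma 1.2.18, Theorems 4.2.1 and 4.2.16(a)]{dz}}] \label{thm:tools}
Let $X_n$ be random elements of a separable metric space with metric $d$.
\begin{enumerate}
\item[(a)] If $X_n$ satisfies a weak LDP and is exponentially tight, then it satisfies the LDP and the rate function is good.
\item[(b)] If $X_n$ satisfies the LDP with good rate function $I$, and $T$ is a continuous map into a metric space, then
$T(X_n)$ satisfies the LDP with good rate function $y\mapsto\inf\{I(x):T(x)=y\}$.
\item[(c)] Suppose that, for each $k$, $(X_n^k)_n$ satisfies the LDP with rate function $J^k$, and that
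\[
\lim_{k\to\infty}\limsup_{n\to\infty}\frac1n\log\Pb\bigl(d(X_n,X_n^k)>\delta\bigr)=-\infty\quad\text{for all }\delta>0.
\]
Then $X_n$ satisfies a weak LDP with rate function
$x\mapsto\sup_{\delta>0}\liminf_{k}\inf_{d(x,y)<\delta}J^k(y)$.
\end{enumerate}
\end{thm}

We also use the portmanteau theorem, and the compactness of $\{\mu:\mu(E)\le m\}$ when $E$ is compact; see
\cite[Chapter 8]{bogachev}. For $f\in C_b(E)$, define the continuous function
\[
G_f(\lambda,\mu)=\mu(f)-\lambda(e^f-1)
\]
on $\M(E)^2$. Note that $G_f(\lambda,e^f\lambda)=h(e^f\lambda|\lambda)$. The next lemma is standard, and we include its proof
for completeness.

\begin{lemma} \label{lem:entropy}
For $\lambda,\mu\in\M(E)$ we have $h(\mu|\lambda)=\sup_{f\in C_b(E)}G_f(\lambda,\mu)$. If $\mu\ll\lambda$, there are
$f_k\in C_b(E)$ with $e^{f_k}\lambda\to\mu$ and $h(e^{f_k}\lambda|\lambda)\to h(\mu|\lambda)$.
\end{lemma}

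\begin{proof}
It is enough to use bounded measurable functions. Such a function $g$ is an $L^1(\lambda+\mu)$ limit of continuous functions
with the same bound, and $G_g(\lambda,\mu)$, $e^g\lambda$ and $h(e^g\lambda|\lambda)$ all pass to this limit.

If $\lambda(N)=0<\mu(N)$ for some $N$, then $g=k\one_N$ shows that the supremum is infinite. Otherwise let $\rho=d\mu/d\lambda$.
Since $\rho t-e^t+1\le\ell(\rho)$ for all $t$, the supremum is at most $h(\mu|\lambda)$. Let $g_k$ be $\log\rho$ clipped to
$[-k,k]$. Both $\rho g_k-e^{g_k}+1$ and $\ell(e^{g_k})$ are non-negative and increase to $\ell(\rho)$. Hence
$G_{g_k}(\lambda,\mu)$ and $h(e^{g_k}\lambda|\lambda)$ both tend to $h(\mu|\lambda)$. Finally, $e^{g_k}\to\rho$ in
$L^1(\lambda)$, because $|e^{g_k}-\rho|\le|1-\rho|$.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:cox}.}
Put $Z_n=(\Lambda_n/n,\Phi_n/n)$ and $\I(\lambda,\mu)=I_1(\lambda)+h(\mu|\lambda)$. By Lemma~\ref{lem:entropy}, $\I$ is lower
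semicontinuous.

For $f\in C_b(E)$, let $d\Pb_n^f=e^{nG_f(Z_n)}\,d\Pb$. The Laplace functional of a Poisson process gives
\[
\E\bigl[e^{nG_f(Z_n)}e^{\Phi_n(g)}\bigm|\Lambda_n\bigr]=\exp\Lambda_n\bigl(e^f(e^g-1)\bigr),\qquad g\in C_b(E).
\]
So $\Pb_n^f$ is a probability measure under which $\Lambda_n$ keeps its law and, given $\Lambda_n$, the process $\Phi_n$ is
Poisson with intensity $e^f\Lambda_n$. Fix $(\lambda,\mu)$ and $\epsilon>0$. As $G_f$ is continuous, all sufficiently small
open neighbourhoods $U$ of $\lambda$ and $V$ of $\mu$ satisfy, for every $n$,
\begin{align}
\Pb(Z_n\in U\times V)&\le e^{-n(G_f(\lambda,\mu)-\epsilon)}\,\Pb(\Lambda_n/n\in U), \label{eq:up}\\
\Pb(Z_n\in U\times V)&\ge e^{-n(G_f(\lambda,\mu)+\epsilon)}\,\Pb_n^f(Z_n\in U\times V). \label{eq:low}
\end{align}

\emph{Upper bound for compact sets.} Let $\alpha<\I(\lambda,\mu)$. By Lemma~\ref{lem:entropy}, we can choose $f$, $\epsilon$
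and $\beta<I_1(\lambda)$ with $\beta+G_f(\lambda,\mu)-\epsilon\ge\alpha$. Shrink $U$ until $I_1>\beta$ on its closure. Then
\eqref{eq:up} gives $\limsup n^{-1}\log\Pb(Z_n\in U\times V)\le-\alpha$. A compact set on which $\I>\alpha$ is covered by
finitely many such neighbourhoods.

\emph{Lower bound.} Let $O$ be an open set containing a point $(\lambda,\mu)$ at which $\I$ is finite. We must show that
$\liminf n^{-1}\log\Pb(Z_n\in O)\ge-\I(\lambda,\mu)$. By Lemma~\ref{lem:entropy}, we may assume that $\mu=e^f\lambda$ with
$f\in C_b(E)$, so that $G_f(\lambda,\mu)=h(\mu|\lambda)$. Take $U\times V\subseteq O$ satisfying \eqref{eq:low}, with
\[
V=\{\mu':|\mu'(g_i)-\mu(g_i)|<2\delta,\ i=1,\dots,r\},\qquad g_i\in C_b(E).
\]
Shrink $U$ so that $\lambda'(e^fg_i)$ is within $\delta$ of $\mu(g_i)$, and $\lambda'(e^fg_i^2)$ is at most a constant $M$, for
all $\lambda'\in U$ and all $i$. Under $\Pb_n^f$, given $\Lambda_n/n=\lambda'\in U$, the variable $\Phi_n(g_i)/n$ has mean
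$\lambda'(e^fg_i)$ and variance at most $M/n$. Chebyshev's inequality gives
\[
\Pb_n^f(Z_n\in U\times V)\ge\Bigl(1-\frac{rM}{n\delta^2}\Bigr)\Pb(\Lambda_n/n\in U).
\]
Insert this in \eqref{eq:low}, use the lower bound for $\Lambda_n/n$, and let $\epsilon\to0$. Thus $Z_n$ satisfies a weak LDP
with rate function $\I$.

\emph{Compact $E$.} The set $\K_m=\{(\lambda,\mu):\lambda(E)\le m,\ \mu(E)\le3m\}$ is compact. By Markov's inequality for
$e^{\Phi_n(E)}$, conditionally on $\Lambda_n$,
\[
\Pb(Z_n\notin\K_m)\le\Pb(\Lambda_n(E)\ge nm)+e^{-3nm+(e-1)nm}.
\]
Since $I_1$ is good, $\inf\{I_1(\lambda):\lambda(E)\ge m\}\to\infty$ as $m\to\infty$. So $Z_n$ is exponentially tight.
Theorem~\ref{thm:tools}(a) gives the LDP for $Z_n$, and projection onto the second coordinate proves the theorem.

\emph{General $E$.} Every Polish space is homeomorphic to a Borel subset of the compact space $\bar E=[0,1]^{\Ns}$. By the
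portmanteau theorem, $\M(E)$ is then the topological subspace of $\M(\bar E)$ formed by the measures carried by $E$. The LDP
for $\Lambda_n/n$ holds in $\M(\bar E)$, with $I_1=\infty$ outside $\M(E)$. By the compact case, $\Phi_n/n$ satisfies the LDP
in $\M(\bar E)$ with good rate function $I_2$. If $I_2(\mu)<\infty$, then $\mu\ll\lambda$ for some $\lambda\in\M(E)$, so
$\mu\in\M(E)$. Thus $\M(E)$ contains both the variables $\Phi_n/n$ and the compact level sets of $I_2$. Its open and closed
sets are traces of open and closed sets of $\M(\bar E)$, so the LDP holds in $\M(E)$. \hfill$\Box$

\section{Proof of the LDPs for Occupancy, Queue Length and Departures} \label{sec:queue}

We need one estimate. For a Borel set $B\subseteq\Rs\times\Rs_+$, put
\[
c(B)=\sum_{j\in\Zs}c_j,\qquad c_j=\sup_{s\in[j,j+1]}F(\{x:(s,x)\in B\}).
\]

\begin{lemma} \label{lem:moment}
Assume {\rm[A1]} and {\rm[A3]}. If $\theta>0$ and $(e^\theta-1)\,c(B)\le\theta_0$, then $\E e^{\theta\hat\Phi_n(B)}\le e^{Cn}$.
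In particular, $\Pb(\hat\Phi_n(B)>ny)\le e^{-n(\theta y-C)}$ for all $y>0$.
\end{lemma}

\begin{proof}
Let $Y_j=\theta_0\Lambda_n([j,j+1])$ and $w_j=(e^\theta-1)c_j/\theta_0$, so that $\sum_jw_j\le1$. Given $\Lambda_n$, the count
$\hat\Phi_n(B)$ is Poisson with mean at most $\sum_jc_j\Lambda_n([j,j+1])$. By convexity of the exponential and translation
invariance,
\[
\E e^{\theta\hat\Phi_n(B)}\le\E e^{\sum_jw_jY_j}\le\sum_jw_j\,\E e^{Y_j}+\Bigl(1-\sum_jw_j\Bigr)\le e^{Cn}. \qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem~\ref{thm:queue}.}
Fix $a<b$ and let $X_n=(L_n/n)|_{[a,b]}$. Only customers in $W=\{(s,x):s\le b,\ s+x\ge a\}$ contribute to $X_n$. Let
$B_k=W\cap\{s<a-k\}$. By [A4], the series $\sum_{j\le b}F([a-j-1,\infty))$ converges. It bounds $c(W)$, and its tail over
$j<a-k$ bounds $c(B_k)$. Hence
\begin{equation}\label{eq:c}
c(W)<\infty,\qquad \lim_{k\to\infty}c(B_k)=0.
\end{equation}

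\emph{Step 1: recent customers.} Let $E_k=[a-k,b]\times\Rs_+$. For $\varphi\in C_b(E_k)$ and $g\in C_b([a,b])$,
\begin{align*}
(\lambda\otimes F)(\varphi)&=\int\Bigl(\int\varphi(s,x)\,F(dx)\Bigr)\lambda(ds),\\
(L\mu)(g)&=\int\Bigl(\int_a^bg(t)\,\one\{s\le t<s+x\}\,dt\Bigr)\mu(ds,dx).
\end{align*}
Both inner integrals are bounded, and continuous by dominated convergence. So $\lambda\mapsto\lambda\otimes F$ is continuous on
$\M([a-k,b])$, and $L$ is continuous on $\M(E_k)$. By [A2], Theorem~\ref{thm:cox} on $E_k$ and Theorem~\ref{thm:tools}(b), the
measures $X_n^k=L(\hat\Phi_n|_{E_k})/n$ satisfy the LDP with rate function
\[
J^k(\nu)=\inf\{I_{[a-k,b]}(\lambda)+h(\mu|\lambda\otimes F):L\mu=\nu\}.
\]

\emph{Step 2: old customers.} The difference $X_n-X_n^k$ is a non-negative measure of mass at most $(b-a)\hat\Phi_n(B_k)/n$,
and this mass bounds $d(X_n,X_n^k)$. By \eqref{eq:c}, for any $\theta>0$, Lemma~\ref{lem:moment} applies to $B_k$ once $k$ is
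large. Then
\[
\frac1n\log\Pb\bigl(d(X_n,X_n^k)>\delta\bigr)\le C-\frac{\theta\delta}{b-a}\qquad\text{for all }n.
\]
As $\theta$ is arbitrary, Theorem~\ref{thm:tools}(c) gives a weak LDP for $X_n$ with rate function \eqref{eq:J}.

\emph{Step 3: total mass.} We have $L_n([a,b])\le(b-a)\hat\Phi_n(W)$, and by \eqref{eq:c}, Lemma~\ref{lem:moment} applies to $W$
for some $\theta>0$. Since $[a,b]$ is compact, this bound on the mass makes $X_n$ exponentially tight.
Theorem~\ref{thm:tools}(a) now gives the LDP with a good rate function, which is [A2]; the case $a=b$ is trivial. The same bound
with $[a,b]=[0,1]$ gives [A3]. Finally, $L_n$ inherits translation invariance from $\hat\Phi_n$, and
$\E Q_n(t)=n\bar\lambda\int_0^\infty F((y,\infty))\,dy=n\bar\lambda m_F$, which gives [A1]. \hfill$\Box$

\medskip
\noindent{\bf Remark.} The measures on $[a,b]$ with density at most $y$ form a closed set, which contains $X_n$ unless
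$\hat\Phi_n(W)>ny$. With $\theta$ as in Step~3, the large deviation lower bound shows that $J_{[a,b]}\ge\theta y-C$ outside
this set. So $J_{[a,b]}$ is finite only at measures with bounded density, and any queue directed by $L_n$ satisfies [A5].

\medskip
This completes the proofs of the two main results. The rest of the paper concerns the fixed-time and departure statements.

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:extra}(a).}
We repeat the preceding proof with $L$ replaced by another map $T$. For departures, $T\mu$ is the image of $\mu$ under
$(s,x)\mapsto s+x$, restricted to $[a,b]$. For the queue length, $a=b=0$ and $T\mu=\mu(A_0)\in\Rs_+$. In both cases a customer
contributes mass at most $1$, and contributes nothing unless it lies in $W$. So Steps~2 and~3 hold with $1$ in place of $b-a$,
and $\Psi_n$ has mean rate $\bar\lambda$.

In Step~1, the relevant test functions on $E_k$ are $g(s+x)\one\{a\le s+x\le b\}$ and $\one\{s+x>0\}$. They are continuous off
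the lines $s+x=a$ and $s+x=b$, so $T$ is continuous at every $\mu$ that gives these lines no mass. If $\mu$ has finite rate in
the LDP for $\hat\Phi_n|_{E_k}/n$, then $\mu\ll\lambda\otimes F$ for some $\lambda$ with $I_{[a-k,b]}(\lambda)<\infty$. By [A5],
\[
(\lambda\otimes F)(\{s+x=t\})=\int F(\{t-s\})\,\lambda(ds)=0\qquad\text{for every }t.
\]
Thus $T$ is continuous at every point of finite rate. This suffices for the contraction principle: among such points, the
preimage of an open set agrees with its interior, and the preimage of a closed set agrees with its closure. Step~1 therefore
holds as well. \hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem~\ref{thm:extra}(b).}
The example uses Bernstein's three pairwise independent signs. Restriction to an interval is sensitive to only two of them,
while the queue is sensitive to all three.

Let $F=\frac23\delta_1+\frac13\delta_2$, $\epsilon_n=1/(10n)$ and $P=\{0,1,2\}+4\Zs$. Call each set $\{4j,4j+1,4j+2\}$ a block.
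Independently for each block, choose signs $\xi_p=\pm1$ at its three points, uniformly among the four patterns with product
$(-1)^n$. Any two of the signs are independent and uniform. With $U$ independent of the signs and uniform on $[0,4)$, set
\[
\Lambda_n=n\sum_{p\in P}\delta_{p+U+\epsilon_n\xi_p}.
\]
Then [A1] holds with $\bar\lambda=3/4$, [A3] holds because $\Lambda_n([0,1])\le2n$, and [A4] is clear.

To check [A2], fix $a<b$; the case $a=b$ is trivial. Let $\K$ consist of the counting measures of all sets $S$ such that
\[
(u+P)\cap(a,b)\subseteq S\subseteq(u+P)\cap[a,b]\quad\text{for some }u\in[0,4].
\]
Under small displacements of the points of $u+P$, only those at $a$ or $b$ can enter or leave $[a,b]$. As $[0,4]$ is compact,
it follows that $\K$ is compact, and that any neighbourhood of $\K$ contains all possible values of $(\Lambda_n/n)|_{[a,b]}$
for large $n$. Conversely, fix $u$ and $S$. At most two points of $u+P$ lie in $\{a,b\}$. With probability at least
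$\epsilon_n/16$, we have $|U-u|<\epsilon_n$ and the signs move these points into or out of $[a,b]$ as $S$ prescribes. On this
event, $(\Lambda_n/n)|_{[a,b]}$ is within $o(1)$ of the counting measure of $S$. Hence [A2] holds, with rate function $0$ on
$\K$ and $+\infty$ elsewhere.

Almost surely $\Lambda_n$ has no atom at an integer. Let $N_1$ and $N_2$ count its atoms in $(-1,0)$ and $(-2,-1)$, so that
$N_1\le2$ and $N_1+N_2\le3$. Given $\Lambda_n$, the variables $Q_n(0)$ and $\Psi_n([0,1])$ are Poisson with means
\[
n\bigl(N_1+\tfrac13N_2\bigr)\quad\text{and}\quad n\bigl(\tfrac23N_1+\tfrac13N_2\bigr).
\]
These are $7n/3$ and $5n/3$ if $(N_1,N_2)=(2,1)$, and at most $2n$ and $4n/3$ otherwise.

If $(N_1,N_2)=(2,1)$, the three atoms come from one block, and the last is at distance less than $1$ from the second and less
than $2$ from the first. This forces the signs $(+,+,-)$, which is impossible for even $n$. For odd $n$ the event has
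probability at least $\epsilon_n/8$, since it occurs when the block $\{-4,-3,-2\}$ has these signs and $|U-2|<\epsilon_n$.

Consequently $\Pb(Q_n(0)/n\ge2.2)\ge\epsilon_n/16$ for large odd $n$, while $\Pb(Q_n(0)/n>2.1)$ decays exponentially along even
$n$. Under an LDP, the first fact would make the infimum of the rate function over $[2.2,\infty)$ zero, and the second would
make its infimum over $(2.1,\infty)$ positive. This is a contradiction. The same argument applies to the total mass of
$(\Psi_n/n)|_{[0,1]}$, with thresholds $1.5$ and $1.4$. \hfill$\Box$

\medskip
\noindent{\bf Remark.} The proof of \cite[Theorem 2.3]{dgc} first obtains an LDP using test functions that vanish at $a$ and $b$,
and then passes to the weak topology. Such functions do not separate measures that differ only at the endpoints, so the
inverse contraction principle used for this passage does not apply.

\end{document}
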